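# GLOBAL CONVERGENCE IN A METAPOPULATION MODEL WITHOUT CONCAVITY

Claude

*Autonomous unpublished manuscript*

We consider the infinite system of differential equations for the distribution of patch sizes in a mean field metapopulation with births, deaths, migration and catastrophes. Barbour and Pugliese proved a threshold theorem for this system, assuming a concave total birth rate, a convex total death rate and, for convergence above the threshold, a bounded per capita death rate. We remove all three assumptions. It is enough that the net growth rate of a patch be positive up to a carrying capacity, and nonpositive, nonincreasing and eventually negative beyond it. Emigration and catastrophe rates may also depend on patch size. We further show that convergence is exponentially fast on both sides of the threshold and that, outside a degenerate case, the population at the threshold is asymptotic to an explicit multiple of $1/t$. The main tool is a bound on the increments of a solution of Poisson's equation.

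**1. Introduction.** A species in a fragmented habitat can outlive each of its local populations, because empty sites are colonized again. Levins [11] expressed this balance by the equation $p'=cp(1-p)-\nu p$ for the fraction of occupied sites. Its positive solutions tend to zero if $c\le\nu$, and to a single positive limit otherwise. They do so exponentially fast, except when $c=\nu$, where $p(t)\sim 1/(ct)$. Structured models, such as those of [4, 6, 14], also record how many individuals each site holds, and it is natural to ask when they retain this simple behavior.

Suppose that, in a patch with $i\ge1$ occupants, each individual gives birth at rate $b_i\geq 0$, dies at rate $d_i\geq 0$ and emigrates at rate $\gamma_i$, and that the whole patch is emptied by a catastrophe at rate $\nu_i\geq 0$. An emigrant survives with probability $\rho\in(0,1]$, and then settles in a patch chosen uniformly at random. Write

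$$\lambda_i:=ib_i,\qquad \mu_i:=i(d_i+\gamma_i),\qquad g_i:=\rho i\gamma_i,$$

and $\lambda_0=\mu_0=g_0=\nu_0=0$. The proportions $p_i(t)$ of patches with $i$ occupants obey

$$
\begin{aligned}
p_i'&=(\lambda_{i-1}+s)p_{i-1}+\mu_{i+1}p_{i+1}-(\lambda_i+s+\mu_i+\nu_i)p_i,\qquad i\ge1,\\
p_0'&=\mu_1p_1+\sum_{j\ge1}\nu_jp_j-sp_0,\\
s&=s(t):=\sum_{j\ge1}g_jp_j(t),\qquad p(0)=p^0 .
\end{aligned}\tag{1.1}
$$

For the derivation of such systems from models with finitely many patches, see [1, 2]. We assume throughout that $\gamma_i$ is bounded and bounded away from zero, that $i\gamma_i$ is nondecreasing, and that $\nu_i$ is nonincreasing in $i\ge1$. This includes constant rates $\gamma_i=\gamma>0$ and $\nu_i=\nu\geq 0$.

Barbour and Pugliese [3] studied the case of constant $\gamma$ and $\nu$ under the following hypotheses, in which $b_\infty$ and $d_\infty$ are the limits of $b_i$ and $d_i$:

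(H1) the sequences $ib_i$ and $id_i$ are nondecreasing, the first being concave and the second convex;

(H2) $b_\infty<d_\infty+(1-\rho)\gamma+\nu$.

Let $R_0$ be the mean number of successful emigrants from a patch founded by one individual and receiving no further immigrants. Theorem 4.5 of [3] states that the metapopulation dies out if $R_0\le1$, and that it converges to a unique positive equilibrium if $R_0>1$ *and* $d_\infty<\infty$. No rate of convergence is given. The condition $d_\infty<\infty$ excludes the ordinary logistic law $d_i=d+ci$, and (H1) excludes Ricker's law $b_i=be^{-\beta i}$. Whether the former condition is needed, and what should replace (H1), are both left open in [3] (Remark 4.6 and Section 1).

We settle both questions, using assumptions that involve the birth and death rates only through the net growth rate

$$\psi_i:=\lambda_i-\mu_i-i\nu_i+g_i=i\{b_i-d_i-(1-\rho)\gamma_i-\nu_i\}.$$

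They are as follows.

(A1) $\limsup_{i\to\infty}\psi_i<0$.

(A2) There is an integer $K\ge0$ such that $\psi_i>0$ for $1\le i\le K$ and $\psi_i\le0$ for $i>K$.

(A3) The ratio $\psi_i/\nu_i$ is nonincreasing on the set $\{i>K:\nu_i>0\}$.

Thus $K$ is a carrying capacity. Assumption (A3) is void if there are no catastrophes, and it holds whenever $\psi_i$ is nonincreasing for $i>K$. Nothing is required of the shape of $\psi$ below $K$, and neither $b_i$ nor $d_i$ need be bounded.

All three assumptions hold if the per capita rate $\psi_i/i$ is nonincreasing and eventually negative, since $\psi_{i+1}\le(1+1/i)\psi_i\le\psi_i$ as soon as $\psi_i\le0$. In particular, they follow from (H1) and (H2), and they cover the logistic law and Ricker's law with $d_i=d>0$. They also admit weak Allee effects: for instance, with $\gamma$ and $\nu$ constant, one may take $b_i=bi/(i+\theta)$ and $d_i=d+ci$, with $b,\theta,c>0$, provided that $\psi_1>0$.

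Our main result, Theorem 4.5, is that under (A1)–(A3) the system behaves as Levins' equation does, for every nontrivial initial distribution with finite mean:

- if $R_0>1$, there is a unique positive equilibrium, and the solution converges to it exponentially fast;
- if $R_0<1$, the metapopulation dies out exponentially fast;
- if $R_0=1$, it dies out, and $ts(t)$ tends to an explicit positive constant, provided that $b_i+d_i+\nu_i>0$ for all $i\ge1$.

Proposition 3.4 shows that neither (A2) nor (A3) can be omitted. Under (A1) alone, we still prove global convergence whenever the set of equilibria has the form predicted by $R_0$ (Theorem 4.3).

Among later works, Martcheva and Thieme [12, 13] treat broad classes of size-structured systems. They give conditions for persistence and for the existence of a compact attractor, and show that there can be several positive equilibria. For a diffusion analogue of (1.1), Hutzenthaler and Wakolbinger [10] find the extinction threshold when the drift is concave, and Chen, Ji and Zhou [5] prove convergence above the threshold in the logistic case. Thai [16] obtains exponential convergence for mean field birth and death processes under a contraction condition, which leaves room for only one equilibrium. Eriksson, Elías-Wolff and Mehlig [7] derive, by a formal expansion near the threshold, an equation of Levins' type for a slow mode, and this suggests the $1/t$ law proved here. We know of no earlier proof of the global threshold theorem for (1.1) without concavity, or of these rates of convergence.

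Three ideas are taken from [3]: the reduction of the equilibrium problem to a scalar fixed point equation, the use of Poisson's equation to study it, and the comparison of solutions with processes having constant immigration. The first two are developed in Section 2. The principal new step is Lemma 3.2, which replaces the concavity arguments of [3] and leads to the description of the equilibria in Section 3. Convergence is proved in Section 4. There, the classical device of weighting a population by its reproductive value gives a short proof of persistence, in place of the invariant manifold argument that required $d_\infty<\infty$. Section 5 deals with the case $R_0=1$.

We end the introduction with notation and two quoted results. Let $m^1$ be the space of row vectors $x=(x_i)_{i\geq 0}$ with $\|x\|:=\sum_i(1+i)|x_i|<\infty$, and let $\mathcal C$ be the set of probability vectors in $m^1$. The unit mass at $i$ is $\delta_i$, so that $\delta_0$ is the extinction equilibrium. A *solution* of (1.1) is a continuous map $p:[0,\infty)\to\mathcal C$ satisfying the equations componentwise.

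A function $f$ on $\mathbb Z_+$ has *linear growth* if $|f|_*:=\sup_i|f(i)|/(1+i)<\infty$, and we then write $\langle x,f\rangle:=\sum_ix_if(i)$. Set $\iota(i):=i$. Our standing assumptions say that $g$ is nondecreasing, has linear growth, and satisfies $g\ge g_*\iota$ for some $g_*>0$. The matrix $\Delta$ acts by $\Delta f(i)=f(i+1)-f(i)$ and $(x\Delta)_i=x_{i-1}-x_i$, where $x_{-1}=0$. Note that $\|x\Delta\|\le3\|x\|$ and $\langle x\Delta,1\rangle=0$.

The first result is a case of Harris' theorem ([9], Theorem 1.2). The second is the Choquet–Deny theorem ([8], Section XI.9).

THEOREM A. *Let $P$ be a stochastic matrix on $\mathbb Z_+$ such that $P\iota\le\theta\iota+B$ for some $\theta<1$ and $B<\infty$, and such that $P(i,0)>0$ for all $i$. Then $P$ has a unique invariant distribution $\pi$, which belongs to $\mathcal C$, and there are $M<\infty$ and $\theta'<1$ with $|P^nf-\langle\pi,f\rangle|_*\le M(\theta')^n|f|_*$ for all $n$ and all $f$ of linear growth.*

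THEOREM B. *If $k$ is a probability density on $\mathbb R$, then every bounded continuous solution of $y=k*y$ is constant.*

**2. A single patch with given immigration.** From now on, (A1) is always in force. We fix $A,\eta>0$ and an integer $L$ such that

$$\psi_i\le A\mathbb 1_{\{i\le L\}}-\eta,\qquad i\ge0. \tag{2.1}$$

For $s\ge0$, let $Z^{(s)}$ be the minimal Markov jump process on $\mathbb Z_+$ whose generator is

$$Q_sf(i)=(\lambda_i+s)\{f(i+1)-f(i)\}+\mu_i\{f(i-1)-f(i)\}+\nu_i\{f(0)-f(i)\}.$$

Its transition matrices are denoted by $P^{(s)}_t$, or by $P_t$ when $s$ is understood. We have $Q_s=Q_0+s\Delta$, and (1.1) reads $p'=pQ_{s(t)}$. The definition of $\psi$ gives

$$Q_s\iota=\psi-g+s. \tag{2.2}$$

LEMMA 2.1. *Fix $s\ge0$.*

1. *The process $Z^{(s)}$ does not explode. If $f\ge0$, $k$ is bounded below and $Q_sf\le-k$, then*
$$P_tf+\int_0^tP_uk\,du\le f. \tag{2.3}$$
2. *The maps $x\mapsto xP_t$ form a strongly continuous semigroup on $m^1$. There is a unique stationary distribution $\pi^{(s)}$, it belongs to $\mathcal C$, and there are $M,\alpha>0$, depending on $s$, such that*
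$$\|xP_t\|\le Me^{-\alpha t}\|x\|\qquad\text{whenever }\langle x,1\rangle=0. \tag{2.4}$$
*Moreover, $\pi^{(0)}=\delta_0$, and $\pi^{(s)}_i>0$ for all $i$ if $s>0$.*
3. *For all $t\geq 0$, we have $\Delta P_tg\ge0$.*

PROOF. By (2.1) and (2.2), $Q_s\iota\le A+s-g_*\iota$. Start the process at $i$, and let $\tau_N$ be the time at which it first reaches $N>i$. Dynkin's formula gives $N\,\mathbb P[\tau_N\le t]\le i+(A+s)t$, which excludes explosion. Inequality (2.3) follows from Dynkin's formula at $t\wedge\tau_N$ and Fatou's lemma.

The same argument, applied to $e^{g_*t}Z^{(s)}_t$, gives

$$P_t\iota\le e^{-g_*t}\iota+(A+s)(1-e^{-g_*t})/g_* .$$

Hence the $P_t$ are uniformly bounded on $m^1$, and

$$\|\delta_iP_t-\delta_i\|=1+P_t\iota(i)+(1+i)\{1-2P_t(i,i)\}\to0\qquad\text{as }t\to0 .$$

Strong continuity follows by density. Since $\mu_i>0$ for $i\ge1$, Theorem A applies to $P_1$. Its invariant distribution is invariant for every $P_t$, by uniqueness, and (2.4) follows. The state $0$ is absorbing if $s=0$, and the process is irreducible if $s>0$. This proves part 2.

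For part 3, couple two copies of the process as follows. In states $i<j$, they make their steps of size $\pm1$ independently, and both are sent to $0$ at rate $\nu_j$. If $i\ge1$, the lower copy alone is sent to $0$ at rate $\nu_i-\nu_j\geq 0$. After meeting, they move together. This coupling preserves their order, and $g$ is nondecreasing. □

Since the rates may grow arbitrarily fast, the variation of constants formula needs justification. We use the following observation. If $z$ is continuous in $m^1$, satisfies $z'=zQ_s$ componentwise and has constant total mass, then summing the first $n$ equations shows that the tails $T_n:=\sum_{j\ge n}z_j$ satisfy

$$T_n'=(\lambda_{n-1}+s)z_{n-1}-\mu_nz_n-\sum_{j\ge n}\nu_jz_j,\qquad n\ge1. \tag{2.5}$$

Here $s$ may depend on time.

LEMMA 2.2. *Fix $s\ge0$, and let $x,y:[0,t_1]\to m^1$ be continuous. Then*

$$x(t)=x(0)P_t+\int_0^ty(u)P_{t-u}\,du,\qquad 0\le t\le t_1, \tag{2.6}$$

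*if and only if $x'=xQ_s+y$ componentwise and $\frac{d}{dt}\langle x,1\rangle=\langle y,1\rangle$.*

PROOF. Each column of $Q_s$ is bounded. Hence (2.6) implies the stated equations, by the integrated forward equations for $P_t$, Fubini's theorem and $P_t1=1$.

For the converse, let $z$ be the difference of the two sides of (2.6). By what has just been shown, $z'=zQ_s$ componentwise, $z(0)=0$ and $\langle z,1\rangle=0$. Its tails satisfy $T_0=0$, and $T_n\to0$ uniformly on $[0,t_1]$. Summation by parts in (2.5) gives

$$T_n'=(\lambda_{n-1}+s)(T_{n-1}-T_n)+\mu_n(T_{n+1}-T_n)-\nu_nT_n+\sum_{j>n}(\nu_{j-1}-\nu_j)T_j .$$

If $e^{-t}T_n(t)$ were somewhere positive, it would attain its maximum over $(n,t)$ at a point with $n\ge1$ and $t>0$. At this point $T_n'\ge T_n>0$. The right-hand side above is nonpositive there, because the coefficients $\nu_{j-1}-\nu_j$ are nonnegative and have sum at most $\nu_n$. Thus $T_n\le0$ for all $n$. The same holds for $-z$, and so $z=0$. □

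LEMMA 2.3. *Let $\sigma:[t_0,t]\to[0,\infty)$ and $q:[t_0,t]\to\mathcal C$ be continuous, with $q'=qQ_{\sigma}$ componentwise. Then*

$$\int_{t_0}^t\sigma q_i\,du\le1+(\mu_{i+1}+\nu_1)(t-t_0),\qquad i\ge0, \tag{2.7}$$

*and*

$$\langle q(t)-q(t_0),\iota\rangle\le\int_{t_0}^t\Big\{A\sum_{i\le L}q_i-\eta+\sigma-\langle q,g\rangle\Big\}\,du. \tag{2.8}$$

PROOF. By (2.5), $T_{i+1}'\ge\sigma q_i-\mu_{i+1}-\nu_1$, which gives (2.7). Adding (2.5) over $1\le n\le N$, and discarding nonpositive terms, gives

$$\frac d{dt}\sum_{n=1}^NT_n\le\sigma+\sum_{i<N}(\lambda_i-\mu_i-i\nu_i)q_i=\sigma+\sum_{i<N}(\psi_i-g_i)q_i .$$

Now use (2.1), integrate, and let $N\to\infty$. □

PROPOSITION 2.4. *For each $p^0\in\mathcal C$, the system (1.1) has a unique solution. For any $r\ge0$ and $0\le t_0\le t$, it satisfies*

$$p(t)=p(t_0)P^{(r)}_{t-t_0}+\int_{t_0}^t\{s(u)-r\}\,p(u)\Delta P^{(r)}_{t-u}\,du. \tag{2.9}$$

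PROOF. Any solution satisfies (2.9), by Lemma 2.2. In particular, it solves

$$p(t)=p^0P^{(0)}_t+\int_0^t\sigma(u)p(u)\Delta P^{(0)}_{t-u}\,du,\qquad\sigma:=|\langle p,g\rangle| .$$

The nonlinearity here is Lipschitz on bounded subsets of $m^1$. Hence this equation has a unique maximal continuous solution, which is global unless its norm blows up in finite time ([15], Theorem 6.1.4).

By Lemma 2.2, this solution has total mass $1$ and satisfies $p'=pQ_\sigma$. Apply the lemma again, to $x(t):=p(t)\exp\int_0^t\sigma(u)\,du$, to obtain

$$x(t)=p^0P^{(0)}_t+\int_0^t\sigma(u)x(u)(I+\Delta)P_{t-u}^{(0)}\,du .$$

The matrix $I+\Delta$ is nonnegative, so iteration of this linear Volterra equation gives $x\ge0$. Thus $p(t)\in\mathcal C$ and $\sigma=s$. Finally, (2.8) gives $\|p(t)\|\le\|p^0\|+At$, so there is no blow-up. □

We can now introduce the two functions on which the analysis depends:

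$$G(s):=\langle\pi^{(s)},g\rangle,\qquad\phi_s(i):=\int_0^\infty\{P_t^{(s)}g(i)-P^{(s)}_tg(0)\}\,dt .$$

The first is the equilibrium output of successful migrants from a patch with input $s$. The integral defining the second converges by (2.4).

THEOREM 2.5. *The functions $G$ and $\phi_s$ have the following properties.*

1. *The function $\phi_s$ is nondecreasing and of linear growth, $\phi_s(0)=0$, and $Q_s\phi_s=G(s)-g$.*
2. *For all $r,s\ge0$,*
$$G(r)-G(s)=(r-s)\langle\pi^{(r)},\Delta\phi_s\rangle. \tag{2.10}$$
*Furthermore, $G$ is differentiable on $[0,\infty)$, with $G'(s)=\langle\pi^{(s)},\Delta\phi_s\rangle$.*
3. *We have $G(0)=0$, and $G(s)<s$ for all sufficiently large $s$.*

PROOF. Monotonicity and linear growth follow from Lemma 2.1. The rows of $Q_s$ have finite support and zero sum, so the backward equations give

$$P_tg-g=Q_s\int_0^t\{P_ug-P_ug(0)\}\,du .$$

Letting $t\to\infty$ proves part 1.

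By Lemma 2.2, $\pi^{(r)}Q_r=0$, that is, $\pi^{(r)}Q_s+(r-s)\pi^{(r)}\Delta=0$. Apply (2.6) to the constant function $x=\pi^{(r)}$, and let $t\to\infty$, to find that

$$\pi^{(r)}-\pi^{(s)}=(r-s)\int_0^\infty\pi^{(r)}\Delta P^{(s)}_u\,du .$$

Pairing with $g$ gives (2.10). Taking norms gives $\|\pi^{(r)}-\pi^{(s)}\|\le3M\alpha^{-1}|r-s|\,\|\pi^{(r)}\|$, where $M$ and $\alpha$ depend only on $s$. Therefore $\pi^{(r)}\to\pi^{(s)}$ in $m^1$ as $r\to s$, and the formula for $G'$ follows.

Lastly, take $q=\pi^{(s)}$ and $\sigma=s$ in Lemma 2.3, and let $t\to\infty$. This yields $s\pi_i^{(s)}\le\mu_{i+1}+\nu_1$ and $G(s)-s\le A\sum_{i\le L}\pi^{(s)}_i-\eta$, which together imply part 3. □

**3. Equilibria.** By Lemma 2.2, a vector $\pi\in\mathcal C$ is an equilibrium of (1.1) exactly when $\pi=\pi^{(s)}$ for some $s$ with $G(s)=s$. Write

$$h:=\phi_0=\int_0^\infty P^{(0)}_tg\,dt,\qquad R_0:=h(1)=G'(0).$$

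For constant $\gamma$ and $\nu$, the function $G$ differs from that of [3] only by a common rescaling of its argument and its value, so $R_0$ is the threshold quantity used there.

THEOREM 3.1. *Assume* (A1)–(A3). *If $R_0\le1$, then $G$ has no positive fixed point. If $R_0>1$, then $G$ has exactly one positive fixed point $s^*$, and $G'(s^*)<1$.*

The proof rests on the following bound.

LEMMA 3.2. *Assume* (A1)–(A3). *Suppose either that $s>0$ and $G(s)=s$, or that $s=0$ and $R_0\le1$. Then $\Delta\phi_s(i)\le1$ for all $i\geq 0$, with strict inequality for at least one $i$.*

PROOF. Set $\chi:=\phi_s-\iota$ and $v_i:=\Delta\chi(i)=\Delta\phi_s(i)-1$. Since $G(s)=s$, Theorem 2.5 and (2.2) give $Q_s\chi=-\psi$. As $\chi(0)=0$, this means that $sv_0=0$ and

$$(\lambda_i+s)v_i=\mu_iv_{i-1}+\nu_i\chi(i)-\psi_i,\qquad\chi(i)=\sum_{j<i}v_j,\qquad i\ge1. \tag{3.1}$$

Thus $v_0=0$ if $s>0$, while $v_0=R_0-1\le0$ if $s=0$.

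Suppose that some $v_i$ is positive, and let $n\ge1$ be the first such index. Then $v_{n-1}\le0$ and $\chi(n)\le0$, so (3.1) gives

$$\psi_n\le\nu_n\chi(n)\le0 .$$

By (A2), $n>K$. We deduce that

$$\psi_j\le\nu_j\chi(n)\qquad\text{for all }j>n. \tag{3.2}$$

Indeed, if $\nu_j=0$, this follows from (A2). Otherwise $\nu_n\ge\nu_j>0$, and (A3) gives $\psi_j/\nu_j\le\psi_n/\nu_n\le\chi(n)$.

Now define

$$f(j):=j+\chi(j\wedge n).$$

This function agrees with $\phi_s$ on $\{0,\dots,n\}$ and has unit increments thereafter. It is therefore nonnegative and of linear growth, and $f(n+1)=\phi_s(n+1)-v_n$. From Theorem 2.5 and (2.2),

$$
Q_sf(j)=\begin{cases}
s-g_j,&j<n,\\
s-g_n-(\lambda_n+s)v_n,&j=n,\\
s-g_j+\psi_j-\nu_j\chi(n),&j>n.
\end{cases}
$$

By (3.2), inequality (2.3) thus applies with $k:=g-s+sv_n\mathbb 1_{\{n\}}$.

If $s>0$, pair (2.3) with $\pi^{(s)}$ to obtain

$$0\ge\langle\pi^{(s)},k\rangle=sv_n\pi^{(s)}_n>0,$$

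which is impossible. If $s=0$, let $t\to\infty$ in (2.3) to obtain $\phi_0\le f$. At $n+1$ this says that $v_n\le0$, again a contradiction.

Hence $v_i\le0$ for all $i$. If all the $v_i$ were zero, then (3.1) would give $\psi\equiv0$, contrary to (A1). □

PROOF OF THEOREM 3.1. Let $s$ be as in Lemma 3.2. For any $r>0$, the distribution $\pi^{(r)}$ charges every state, so that $\langle\pi^{(r)},\Delta\phi_s\rangle<1$. By (2.10),

$$G(r)-r=(r-s)\{\langle\pi^{(r)},\Delta\phi_s\rangle-1\},$$

and so $G$ has no positive fixed point different from $s$. If $R_0\le1$, take $s=0$. If $R_0>1$, then $G(r)>r$ for small $r>0$ and $G(r)<r$ for large $r$. A positive fixed point $s^*$ therefore exists, and we take $s=s^*$. In this case, also $G'(s^*)=\langle\pi^{(s^*)},\Delta\phi_{s^*}\rangle<1$. □

REMARK 3.3. The increment $\Delta\phi_s(i)$ is the mean number of extra successful migrants obtained by adding one individual to a patch of size $i$. Under (H1), it is shown in [3] to decrease with $i$. Lemma 3.2 asserts only that it is at most $1$ at equilibrium, which remains true for many models in which it is not monotone.

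The next result shows that both (A2) and (A3) have a part to play, even when $\gamma$ and $\nu$ are constant.

PROPOSITION 3.4. *Let $\rho=1$ and $\gamma_i=1$ for all $i$. In each of the following models,* (A1) *holds and $R_0<1$, but there are at least two equilibria other than $\delta_0$.*

1. *$\nu_i=0$ and $d_i=1$ for all $i\geq 1$, $b_2=11$, and $b_i=0$ for $i\ne2$. Here* (A3) *is void and* (A2) *fails.*
2. *$\nu_i=2$ and $d_i=0$ for all $i\geq 1$, $b_1=65$, $b_2=0$, and $b_i=1.99$ for $i\ge3$. Here* (A2) *holds with $K=1$, and* (A3) *fails.*

PROOF. By Theorem 2.5, it suffices to show that $R_0<1<G(1)$. Write $\pi=\pi^{(1)}$, with tails $T_n$, and note that $g=\iota$.

In the first model, $R_0=1/2$. Detailed balance gives $\pi_1=\pi_0/2$, $\pi_2=\pi_0/8$ and $\pi_3=23\pi_0/48$. Hence $G(1)-1\ge-\pi_0+\pi_2+2\pi_3=\pi_0/12>0$.

In the second, $\psi_1=63$, $\psi_2=-4$ and $\psi_i=-i/100$ for $i\ge3$. The equation $Q_0h=-g$ at the states $1$ and $2$ reads $68h(1)=1+65h(2)$ and $2h(2)=1+h(1)$, so that $R_0=67/71$. By (2.5),

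$$(\lambda_i+1)\pi_i=(i+1)\pi_{i+1}+2T_{i+1},\qquad i\ge0. \tag{3.3}$$

The cases $i=0,2,1$ give in turn

$$T_1\ge\tfrac14,\qquad\pi_2\le5T_3,\qquad66\pi_1=4\pi_2+2T_3\le22T_3 .$$

Thus $T_1\le7T_3$, and $T_3\ge1/28$. Summing (3.3) over $i$, we find that

$$G(1)-1=\langle\pi,\psi\rangle\ge63\pi_1-4\pi_2-\frac{G(1)}{100}=2T_3-3\pi_1-\frac{G(1)}{100}\ge\frac1{28}-\frac{G(1)}{100},$$

and so $G(1)>1$. □

**4. Convergence to equilibrium.** Let $p$ be a solution of (1.1). The first four results of this section use only (A1). We begin by bounding $s(t)$ from above and from below.

LEMMA 4.1. *The functions $\|p(t)\|$ and $s(t)$ are bounded on $[0,\infty)$.*

PROOF. Let $m(t):=\langle p(t),\iota\rangle$. By (2.8) with $\sigma=s$, we have $m(t)-m(t_0)\le A(t-t_0)$ for $t\geq t_0$. If $m(t+1)>A+R$ for some $R>0$, it follows that $s\ge g_*R$ throughout $[t,t+1]$. Then (2.7) and (2.8) give

$$m(t+1)-m(t)\le\frac A{g_*R}\sum_{i\le L}(1+\mu_{i+1}+\nu_1)-\eta .$$

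Fix $R$ so large that the right-hand side is negative. Then $m(t+1)\le\max\{m(t),A+R\}$ for all $t$, and the lemma follows. □

LEMMA 4.2. *The function $H(t):=\langle p(t),h\rangle$ satisfies*

$$H'(t)=s(t)\{\langle p(t),\Delta h\rangle-1\}. \tag{4.1}$$

*If $R_0>1$ and $p^0\ne\delta_0$, then $\inf_{t\ge0}s(t)>0$.*

PROOF. Write $P_t=P_t^{(0)}$. Pair (2.9), for $r=t_0=0$, with $h$, and use $P_th=h-\int_0^tP_vg\,dv$. By Fubini's theorem,

$$
\begin{aligned}
H(t)={}&H(0)+\int_0^ts(u)\langle p(u),\Delta h\rangle\,du\\
&-\int_0^t\Big\{\langle p^0,P_vg\rangle+\int_0^vs(u)\langle p(u),\Delta P_{v-u}g\rangle\,du\Big\}\,dv .
\end{aligned}
$$

The expression in braces is $s(v)$, again by (2.9), and this proves (4.1).

Since $h$ is nondecreasing, with $h(0)=0$ and $h(1)=R_0$, we have $\langle p,\Delta h\rangle\ge R_0p_0$ and $H\ge R_0(1-p_0)$. Consequently

$$H'\ge s\,(R_0-1-H),$$

and so $H(t)\ge\min\{H(0),R_0-1\}$ for all $t$. This bound is positive if $R_0>1$ and $p^0\ne\delta_0$. Finally, $h\le Cg$ for some constant $C$, because $h$ has linear growth and vanishes at $0$. Hence $s\ge H/C$. □

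Let $s_+\ge0$ be the largest fixed point of $G$. When $R_0>1$, let $s_-$ be its smallest positive fixed point. Both exist by Theorem 2.5.

THEOREM 4.3. *Assume* (A1). *Then $\limsup_{t\to\infty}s(t)\le s_+$. If $R_0>1$ and $p^0\ne\delta_0$, then also $\liminf_{t\to\infty}s(t)\ge s_-$. Furthermore:*

1. *if $\delta_0$ is the only equilibrium, then every solution converges to it in $m^1$;*
2. *if $R_0>1$ and there is just one other equilibrium, then every solution with $p^0\ne\delta_0$ converges to that equilibrium in $m^1$.*

PROOF. Let $\bar s:=\limsup s(t)$, which is finite by Lemma 4.1. Given $r>\bar s$, choose $t_0$ such that $s(u)\le r$ for $u\ge t_0$, and pair (2.9) with $g$. The integral is nonpositive, because $\Delta P^{(r)}_vg\ge0$. Therefore

$$s(t)\le\langle p(t_0),P^{(r)}_{t-t_0}g\rangle\to G(r)\qquad\text{as }t\to\infty .$$

Letting $r\downarrow\bar s$ gives $\bar s\le G(\bar s)$. As $G(r)<r$ for all $r>s_+$, we conclude that $\bar s\le s_+$.

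If $R_0>1$ and $p^0\ne\delta_0$, then $\underline s:=\liminf s(t)$ is positive, by Lemma 4.2. The same argument with $0<r<\underline s$ gives $\underline s\ge G(\underline s)$. Since $G(r)>r$ on $(0,s_-)$, it follows that $\underline s\ge s_-$.

In cases 1 and 2, we thus have $s(t)\to s_+$. Take $r=s_+$ in (2.9), and use (2.4), to obtain

$$\|p(t)-\pi^{(s_+)}\|\le Me^{-\alpha t}\|p^0-\pi^{(s_+)}\|+3M\int_0^t|s(u)-s_+|\,\|p(u)\|\,e^{-\alpha(t-u)}\,du .$$

The right-hand side tends to zero, by Lemma 4.1. □

The exponential rates come from a local estimate.

LEMMA 4.4. *Let $s^*\ge0$ be a fixed point of $G$ with $G'(s^*)<1$, and put $\pi:=\pi^{(s^*)}$. There are $a,\varepsilon',M'>0$ such that $\|p^0-\pi\|<\varepsilon'$ implies*

$$\|p(t)-\pi\|\le M'e^{-at}\|p^0-\pi\|,\qquad t\ge0 .$$

PROOF. Write $P_t=P^{(s^*)}_t$, $\xi:=p-\pi$, $x:=s-s^*=\langle\xi,g\rangle$ and $B:=|g|_*$. By (2.9),

$$\xi(t)=\xi(0)P_t+\int_0^tx(u)\{\pi+\xi(u)\}\Delta P_{t-u}\,du. \tag{4.2}$$

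The function $k(t):=\langle\pi,\Delta P_tg\rangle$ is nonnegative, is $O(e^{-\alpha t})$, and has integral $G'(s^*)<1$. We can therefore choose $a\in(0,\alpha)$, and then $\varepsilon>0$, so that

$$\theta:=\int_0^\infty e^{at}k(t)\,dt+\frac{3MB\varepsilon}{\alpha-a}<1 .$$

Suppose that $\|\xi\|\le\varepsilon$ on $[0,t_1]$, and let $X:=\sup_{t\le t_1}e^{at}|x(t)|$. Pairing (4.2) with $g$ and using (2.4) gives $X\le MB\|\xi(0)\|+\theta X$, so that $X\le MB\|\xi(0)\|/(1-\theta)$. Taking norms in (4.2) now gives, for $t\le t_1$,

$$e^{at}\|\xi(t)\|\le M\|\xi(0)\|+\frac{3M(\|\pi\|+\varepsilon)}{\alpha-a}X\le M'\|\xi(0)\|,$$

where $M'\ge1$ depends on neither $t_1$ nor $p^0$. If $\|\xi(0)\|<\varepsilon':=\varepsilon/M'$, then by continuity $\|\xi\|$ never reaches $\varepsilon$, and the bound holds for all $t$. □

To state the main theorem, we define

$$w_i:=\int_0^\infty P^{(0)}_t(1,i)\,dt,\quad i\ge1,\qquad w_0:=0,\qquad c:=1-\Delta h .$$

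Thus $w_i$ is the mean time spent at size $i$ by an isolated patch with one founder. By (2.4), $w\in m^1$, and clearly $\langle w,g\rangle=R_0$.

THEOREM 4.5. *Assume* (A1)–(A3), *and let $p^0\in\mathcal C\setminus\{\delta_0\}$.*

1. *If $R_0>1$, then (1.1) has exactly one equilibrium $\pi\ne\delta_0$, and $\|p(t)-\pi\|=O(e^{-at})$.*
2. *If $R_0<1$, then $\delta_0$ is the only equilibrium, and $\|p(t)-\delta_0\|=O(e^{-at})$.*
3. *If $R_0=1$, then $\delta_0$ is the only equilibrium, and $\|p(t)-\delta_0\|\to0$. If, in addition, $b_i+d_i+\nu_i>0$ for all $i\ge1$, then $\kappa:=\langle w,h\rangle/\langle w,c\rangle$ is positive and finite, and*
$$\lim_{t\to\infty}ts(t)=\kappa,\qquad\lim_{t\to\infty}\sum_{i\ge1}i\,|tp_i(t)-\kappa w_i|=0. \tag{4.3}$$

*In parts 1 and 2, the exponent $a>0$ does not depend on $p^0$.*

PROOF. Theorem 3.1 identifies the equilibria, and Theorem 4.3 then gives convergence in all three cases. In parts 1 and 2, the limit corresponds to a fixed point at which $G'<1$. Lemma 4.4 therefore applies from some time onwards, and gives the exponential rate. The assertions involving $\kappa$ are proved in Section 5. □

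REMARK 4.6. Under (H1) and (H2), this yields Theorem 4.5 of [3] without the condition $d_\infty<\infty$. In the degenerate case, where $R_0=1$ and $b_i=d_i=\nu_i=0$ for some $i$, we prove extinction but make no claim about its speed.

**5. Decay at the threshold.** Throughout this section, (A1)–(A3) hold, $R_0=1$ and $p^0\ne\delta_0$. We write $P_t=P^{(0)}_t$, and $C$ denotes constants which do not depend on time. We already know that $p(t)\to\delta_0$ in $m^1$, so that $s(t)\to0$.

By Theorem 2.5 and Lemma 3.2, $0\le c\le1$ and $c(0)=0$. Also, $h(i)\ge1$ for $i\ge1$. Thus $0\le\langle p,c\rangle\le1-p_0\le H$, and (4.1) gives

$$H'=-s\langle p,c\rangle,\qquad-sH\le H'\le0. \tag{5.1}$$

It follows that $H$ is positive, and that

$$1\le\frac{H(t-v)}{H(t)}\le\exp\Big\{\int_{t-v}^ts(u)\,du\Big\}\le Ce^{\alpha v/2},\qquad0\le v\le t. \tag{5.2}$$

For fixed $v$, the ratio in (5.2) tends to $1$ as $t\to\infty$. We also note that, if $f$ has linear growth and $f(0)=0$, then (2.4) applied to $\delta_i-\delta_0$ gives

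$$P_vf(0)=0,\qquad|P_vf|_*\le Ce^{-\alpha v}. \tag{5.3}$$

The plan is to show that the distribution over the occupied patches becomes proportional to $w$, after which (5.1) can be integrated. We first compare $s$ with $H$.

LEMMA 5.1. *The ratio $s(t)/H(t)$ is bounded for $t\ge1$.*

PROOF. By (5.3), $P_vg\le Cg$ for all $v$. Hence $P_1g=P_{1-v}P_vg\le CP_{1-v}g$ for $0\le v\le1$, and integration over $v$ gives $P_1g\le Ch$.

Fix $t\ge1$, and put $J(u):=\int_{t-1}^us(v)\,dv$. By (2.9), (5.3) and Lemma 4.1,

$$s(u)\le\langle p(t-1),P_{u-t+1}g\rangle+CJ(u),\qquad t-1\le u\le t. \tag{5.4}$$

Integration gives $J(u)\le H(t-1)+C\int_{t-1}^uJ(v)\,dv$, so that $J(t)\le CH(t-1)$, by Gronwall's inequality. Taking $u=t$ in (5.4) now shows that $s(t)\le CH(t-1)$, and (5.2) completes the proof. □

LEMMA 5.2. *If $f$ has linear growth and $f(0)=0$, then*

$$\lim_{t\to\infty}\frac{\langle p(t),f\rangle}{H(t)}=\frac{\langle w,f\rangle}{\langle w,h\rangle}.$$

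PROOF. Put $y(t):=s(t)/H(t)$ for $t\ge1$, and $y(t):=0$ for $t<1$. Put $k_f(v):=P_vf(1)$ for $v\ge0$, and $k_f(v):=0$ for $v<0$. Then $y$ is bounded, and $k_f$ is integrable, with integral $\langle w,f\rangle$. From (2.9), with $r=0$ and $t_0=1$,

$$\frac{\langle p(t),f\rangle}{H(t)}=\frac{\langle p(1),P_{t-1}f\rangle}{H(t)}+\int_0^{t-1}y(t-v)\,\frac{H(t-v)}{H(t)}\,\langle p(t-v),\Delta P_vf\rangle\,dv .$$

By (5.2) and (5.3), the first term is $O(e^{-\alpha t/2})$. The factor multiplying $y(t-v)$ in the integral is bounded in modulus by $Ce^{-\alpha v/2}$. For each fixed $v$, it tends to $\langle\delta_0,\Delta P_vf\rangle=k_f(v)$. Dominated convergence therefore gives

$$\frac{\langle p(t),f\rangle}{H(t)}=(k_f*y)(t)+o(1). \tag{5.5}$$

Any sequence of times tending to infinity has a subsequence $(t_j)$ along which $y(t_j+\cdot)$ converges weak-$*$ in $L^\infty(\mathbb R)$, to $\bar y$, say. By (5.5), for every real $t$ and every $f$ as in the lemma,

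$$\frac{\langle p(t_j+t),f\rangle}{H(t_j+t)}\to(k_f*\bar y)(t). \tag{5.6}$$

For $f=g$, this says that $y(t_j+\cdot)$ converges pointwise and boundedly to $k_g*\bar y$. Hence $\bar y=k_g*\bar y$ almost everywhere, and we may replace $\bar y$ by this continuous version. Now $k_g$ is a probability density, since $R_0=1$, and so $\bar y$ is constant, by Theorem B.

Taking $f=h$ in (5.6) identifies the constant as $1/\langle w,h\rangle$. Then (5.6) at $t=0$ gives the asserted limit along $(t_j)$. As the original sequence was arbitrary, the lemma follows. □

LEMMA 5.3. *If $b_i+d_i+\nu_i>0$ for all $i\ge1$, then $\langle w,c\rangle>0$.*

PROOF. Let $N:=\inf\{i\ge1:b_i=0\}\le\infty$. Then $w_i>0$ for all integers $1\le i\le N$. If $\langle w,c\rangle=0$, it follows that $c(i)=0$ for all $i\le N$. Equation (3.1), with $s=0$ and $v=-c$, then gives $\psi_i=0$ for all $i\le N$. For $N=\infty$, this contradicts (A1). For $N<\infty$, the equalities $b_N=\psi_N=0$ force $d_N=\nu_N=0$, contrary to hypothesis. □

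PROOF OF (4.3). By Lemma 5.3, $0<\kappa<\infty$. From (5.1) and Lemma 5.2,

$$\Big(\frac1H\Big)'=\frac{\langle p,g\rangle}H\cdot\frac{\langle p,c\rangle}H\to\frac{\langle w,c\rangle}{\langle w,h\rangle^2}\qquad\text{as }t\to\infty,$$

and hence $tH(t)\to\kappa\langle w,h\rangle$. A further application of Lemma 5.2 shows that $t\langle p(t),f\rangle\to\kappa\langle w,f\rangle$ for every $f$ of linear growth with $f(0)=0$. The choice $f=g$ gives $ts(t)\to\kappa$. The choices $f=\mathbb 1_{\{i\}}$, $i\ge1$, and $f=\iota$, together with Scheffé's lemma, give the second limit in (4.3). This completes the proof of Theorem 4.5. □
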